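\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{condition}{Condition}
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{A\arabic{lemma}}
\def\E{\mathbb{E}}
\def\Pr{\mathbb{P}}
\def\R{\mathbb{R}}
\def\N{\mathcal{N}}
\def\F{\mathcal{F}}

\title{\bf\Large Design-Based Theory of Sequential Rerandomization\\
with Many Batches and Many Covariates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sequential rerandomization is meant for experiments whose units arrive in
batches. Each batch is randomized several times, and an assignment that keeps
the cumulative covariate imbalance small is retained. Its existing theory
describes the imbalance for normal covariates of fixed dimension, and leaves
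open the design-based distribution of the treatment effect estimator. We derive
this distribution and construct valid confidence intervals. The batches may
differ arbitrarily in their outcome--covariate relations, and the numbers of
batches $K$, covariates $p$ and draws per batch $T$ may all grow. For a
standardized version of the design, we show that keeping the best draw is
stochastically optimal at every budget, and that the imbalance becomes
negligible if and only if $K\log T/p\to\infty$. Two draws per batch can thus
achieve what takes more than exponentially many draws in a one-time
rerandomization. In the critical regime with many covariates, the estimator is
asymptotically normal with an explicit variance, which never exceeds the
variance under stratified randomization. In contrast, a badly divided budget can
multiply the covariate-related part of the variance by $K$.
\end{abstract}

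\section{Introduction}

Randomization balances covariates on average, but an experimenter runs only one
assignment, and that one may be poorly balanced. Morgan and Rubin (2012)
formalized the remedy of drawing again until the Mahalanobis distance between
the treatment groups is small. When all units are available at the outset, the
consequences for inference are well understood. Li, Ding and Rubin (2018) found
the limiting distribution of the difference-in-means estimator in the
design-based framework of Neyman (1923), where the assignment is the only source
of randomness. Wang and Li (2022) let the number of covariates $p$ grow, and
Wang and Li (2023) treated the variant that keeps the best of $T$ draws. For
that variant, the imbalance becomes negligible only if $\log T/p\to\infty$.

In many experiments the units are not available at the outset. Patients,
students and users are enrolled in waves, and each wave must be assigned before
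the next is seen. Zhou, Ernst, Morgan, Rubin and Zhang (2018) proposed
\emph{sequential rerandomization} for this situation. Earlier assignments are
frozen, and the current batch is rerandomized to reduce the imbalance of all
units enrolled so far. For normal covariates, a fixed number of covariates and
batches, and a large budget of draws, they showed how to divide the budget and
proved that the expected imbalance is smaller than under one-time
rerandomization. Zhu and Liu (2023) accelerated the design and analyzed it by
Fisher randomization tests, which address sharp null hypotheses.

To our knowledge, two basic questions have remained open. The first concerns
inference: what is the design-based distribution of the estimator, and how can
one form a confidence interval for the average effect? The theory for stratified
rerandomization (Wang, Wang and Liu 2023) does not answer this, because a later
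batch is deliberately made imbalanced in order to cancel the earlier ones. The
second concerns cost: how many batches and draws are needed to balance $p$
covariates?

In this paper we answer both questions. First, we approximate the distribution
of the estimator with an explicit error bound, both for the threshold rule of
Zhou et al.\ (2018) and for the rule that keeps the best draw. No model for
outcomes or covariates is used. Second, we show that $K\log T/p$ governs the
gain from $K$ batches with $T$ draws each, and we compute the gain exactly in
the critical regime with many covariates. Third, we examine the familiar
guarantee that rerandomization cannot reduce asymptotic precision. It fails for
sequential designs in general, but holds in that critical regime. Fourth, we
give confidence intervals that are valid in either case.

Several lines of work are related. Unit-by-unit balancing goes back to Pocock
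and Simon (1975) and Atkinson (1982), and Ma, Qin, Li and Hu (2020) studied
inference for such rules under a linear model with randomly sampled units. Bhat,
Farias, Moallemi and Sinha (2020) used rotational symmetry to reduce optimal
sequential allocation to a low-dimensional problem; our
Theorem~\ref{thm:dominance} rests on the same kind of reduction. Designs from
discrepancy theory, offline (Harshaw, S\"avje, Spielman and Zhang 2024) or
online (Arbour, Dimmery, Mai and Rao 2022), also balance many covariates at
polynomial cost. Our subject is rerandomization itself, and we claim no
advantage over those designs.

Section~\ref{sec:framework} describes the design, and Section~\ref{sec:asym}
gives its asymptotic distribution. Section~\ref{sec:optimal} determines the
attainable precision. Section~\ref{sec:inf} is devoted to confidence intervals,
and Section~\ref{sec:discuss} to limitations. All proofs are in the
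supplementary material that follows the references.

\section{Framework and Notation}\label{sec:framework}

\subsection{Potential outcomes, covariates and batches}

There are $n$ units in $K$ batches $I_1,\ldots,I_K$. Batch $k$ has size $n_k$
and weight $w_k=n_k/n$. Unit $i$ has potential outcomes $Y_i(1),Y_i(0)$ and
covariates $x_i\in\R^p$. These quantities and the order of arrival are fixed.
The target is $\tau=n^{-1}\sum_i\{Y_i(1)-Y_i(0)\}$. In every batch a proportion
$r_1\in(0,1)$ is treated, and $r_0=1-r_1$. With treatment indicators $Z_i$ and
observed outcomes $Y_i=Y_i(Z_i)$, the difference-in-means estimator is
\[
\hat\tau=\frac1{nr_1}\sum_{i=1}^nZ_iY_i-\frac1{nr_0}\sum_{i=1}^n(1-Z_i)Y_i .
\]
We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm.
Unless stated otherwise, $C$ denotes an absolute constant whose value may change
between appearances.

\subsection{Covariate imbalance and sequential rerandomization}

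Let $\bar x_k$ and $\Sigma_k$ be the mean and covariance matrix (with divisor
$n_k-1$) of the covariates in batch $k$. We assume that $\Sigma_k$ is
nonsingular, and put $z_i=\Sigma_k^{-1/2}(x_i-\bar x_k)$ for $i\in I_k$. The
standardized imbalance of an assignment of batch $k$ is
\[
\xi_k=(n_kr_1r_0)^{-1/2}\sum_{i\in I_k}Z_iz_i .
\]
Under complete randomization of the batch, it has mean zero and identity
covariance. The cumulative imbalance after $k$ batches is
\begin{equation}\label{eq:imbalance}
D_k=\Big|A_k\sum_{j\le k}B_j\xi_j\Big|,\qquad D_0=0,
\end{equation}
where $A_k$ and $B_k$ are nonsingular $p\times p$ matrices that depend only on
the covariates of the first $k$ batches.

The design is specified by integers $T_k\ge1$ and 1-Lipschitz functions $a_k$.
When batch $k$ arrives, we draw $T_k$ independent complete randomizations of it
and compute the value of $D_k$ that each would produce. We keep the first draw
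with $D_k\le a_k(D_{k-1})$. If there is none, we keep the draw with the smallest
$D_k$, breaking ties by order. Let $N=\sum_kT_k$. The case $T_1=\cdots=T_K=1$ is
stratified randomization.

Two versions are of particular interest. In the \emph{Mahalanobis version},
$B_k=(n_k\Sigma_k)^{1/2}$ and $A_k=(n_{1:k}\Sigma_{1:k})^{-1/2}$, where
$n_{1:k}$ and $\Sigma_{1:k}$ are the size and covariance matrix of the first $k$
batches together. Then $D_k^2$ is the usual Mahalanobis distance. Zhou et al.\
(2018) use a noncentral chi-squared threshold: $a_k(d)$ is a fixed quantile of
\[
\big|(n_{1:k-1}/n_{1:k})^{1/2}d\,u+(n_k/n_{1:k})^{1/2}G\big|,
\]
where $u$ is a unit vector and $G\sim\N(0,I_p)$. This is 1-Lipschitz in $d$ by
the triangle inequality, and $T_k$ acts as a cap on the number of attempts.

In the \emph{standardized best-choice version}, the batches have equal sizes,
$A_k=B_k=I_p$ and $a_k=0$. It keeps the draw that minimizes
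$|\xi_1+\cdots+\xi_k|$. If the batches share their covariate mean and
covariance, it makes the same choices as the Mahalanobis version with $a_k=0$.

\subsection{Decomposition of the difference-in-means estimator}

For $a=0,1$, regress $Y_i(a)$ on $z_i$ by least squares within batch $k$:
\[
Y_i(a)=\bar Y_k(a)+b_k(a)^\top z_i+e_i(a),\qquad i\in I_k.
\]
Let $e_i=r_0e_i(1)+r_1e_i(0)$ and $s_k^2=(n_k-1)^{-1}\sum_{i\in I_k}e_i^2$,
which we assume positive. Define
\[
\beta_k=w_k^{1/2}\{r_0b_k(1)+r_1b_k(0)\},\qquad
\sigma_k=w_k^{1/2}s_k,\qquad
\eta_k=\frac{\sum_{i\in I_k}Z_ie_i}{s_k(n_kr_1r_0)^{1/2}} .
\]
Substituting into $\hat\tau$ gives, for every assignment,
\begin{equation}\label{eq:decomp}
(nr_1r_0)^{1/2}(\hat\tau-\tau)=\sum_{k=1}^K\big(\beta_k^\top\xi_k+\sigma_k\eta_k\big).
\end{equation}
Under complete randomization of batch $k$, the vector $(\xi_k,\eta_k)$ has mean
zero and covariance $I_{p+1}$. Write $|\beta|^2=\sum_k|\beta_k|^2$ and
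$\sigma^2=\sum_k\sigma_k^2$. Under stratified randomization, \eqref{eq:decomp}
has variance $V=|\beta|^2+\sigma^2$, of which the covariates explain the
proportion $R^2=|\beta|^2/V$.

\subsection{Finite population asymptotics}

We consider a sequence of finite populations, along which $p$, $K$ and the $T_k$
may change. The largest leverage within a batch is measured by
\[
H=\max_k\max_{i\in I_k}\frac{|z_i|^2+e_i^2/s_k^2}{n_kr_1r_0}.
\]
The conditioning of \eqref{eq:imbalance} is measured by
\[
\kappa=\max_k\nu_k\|(A_kB_k)^{-1}\|,\qquad
\nu_k=\max\{\|A_lB_j\|:\ l\in\{k-1,k\},\ 1\le j\le l\}.
\]
Always $\kappa\ge1$, and $\kappa=1$ in the standardized version.

\begin{condition}\label{cond:main}
As $n\to\infty$, $\limsup R^2<1$ and
$\epsilon_n\equiv N\big(\kappa\,p^{3/2}H^{1/2}\log n\big)^{1/2}\to0$.
\end{condition}

Suppose the batches have a common size $m$, $\kappa$ is bounded, and the
leverages are of comparable size, so that $H=O(p/m)$. Then $\epsilon_n\to0$ as
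soon as $m/\{(Np)^4\log^2n\}\to\infty$. Thus $p$, $K$ and the $T_k$ can all grow
polynomially in $n$.

\section{Asymptotic theory for sequential rerandomization}\label{sec:asym}

\subsection{Difference-in-means estimator under sequential rerandomization}

Run the selection rule of Section~\ref{sec:framework} with the imbalances of the
draws replaced by independent vectors $G_{kt}\sim\N(0,I_p)$, $1\le t\le T_k$.
Let $G_k^*$ be the vector kept in batch $k$, and define
\[
L(\beta)=\sum_{k=1}^K\beta_k^\top G_k^* .
\]
The joint distribution of the $G_k^*$ depends only on the design, so it can be
simulated. Let $\varepsilon\sim\N(0,1)$ be independent of them.

\begin{theorem}\label{thm:approx}
Under sequential rerandomization,
\[
\sup_{c\in\R}\Big|\Pr\big\{(nr_1r_0)^{1/2}(\hat\tau-\tau)\le c\big\}
-\Pr\big\{\sigma\varepsilon+L(\beta)\le c\big\}\Big|
\le\frac{C\epsilon_n}{(1-R^2)^{1/2}} .
\]
The same bound holds for the Kolmogorov distance between $\sum_k\sigma_k\eta_k$
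and $\sigma\varepsilon$. Both distances tend to zero under
Condition~\ref{cond:main}.
\end{theorem}

Changing the sign of every $G_{kt}$ leaves all choices unchanged, so the
approximating distribution is symmetric about zero. Unlike the distribution for
one-time rerandomization, it is not determined by $V$ and $R^2$. It depends on
how $\beta_k$ varies over time.

\subsection{Improvement from sequential rerandomization}

From here to the end of Section~\ref{sec:optimal}, we consider the standardized
best-choice version. Put $S_k=G_1^*+\cdots+G_k^*$ and $S_0=0$. Then $S_k$ is the
shortest of the vectors $S_{k-1}+G_{kt}$, and the distribution of
$(G_1^*,\ldots,G_K^*)$ is invariant under a common rotation.

We compare this rule with a wide class of competitors. A \emph{search} maintains
a collection of partial sums, starting from $\{0\}$. At stage $k$ it uses the
past to name members $s_1,\ldots,s_{T_k}$ of the collection, with repetitions
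allowed. It then replaces the collection by $\{s_t+G_{kt}:t\le T_k\}$. After
stage $K$ it outputs one member. Every sequential rule with at most $T_k$ draws
in batch $k$ is a search. So is one-time best-choice rerandomization, which
carries $T\le\min_kT_k$ stratified assignments to the end and then chooses among
them.

\begin{theorem}\label{thm:dominance}
For all $p$, $K$ and $T_1,\ldots,T_K$, the norm of the output of any search is
stochastically at least as large as $|S_K|$.
\end{theorem}

One-time rerandomization with $T$ draws randomizes each unit $T$ times, as does
the sequential design with $T_k=T$. At this equal cost, the sequential design is
at least as good for every finite $T$, although it sees less of the data when it
decides. The proportion of imbalance that it leaves is
\[
v=\E|S_K|^2/(Kp)\in(0,1].
\]

\begin{corollary}\label{cor:common}
Suppose $\beta_1=\cdots=\beta_K$. Then $\sigma\varepsilon+L(\beta)$ has variance
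$V\{1-(1-v)R^2\}$. For every $c>0$, the probability
$\Pr\{|\sigma\varepsilon+L(\beta)|\le c\}$ is at least as large as its
counterparts under stratified randomization and under one-time best-choice
rerandomization with $\min_kT_k$ draws.
\end{corollary}

When the $\beta_k$ differ, better balance need not mean better precision.

\begin{proposition}\label{prop:harm}
Fix $p$, $K\ge2$ and a nonzero $u\in\R^p$. Let $T_k=1$ and $\beta_k=-u$ for
$k<K$, and let $\beta_K=(K-1)u$. As $T_K\to\infty$, we have $v\to0$ but
$\operatorname{Var}\{L(\beta)\}\to K|\beta|^2$.
\end{proposition}

Here the last batch offsets all the imbalance accumulated before it, and its
outcomes respond to the covariates in the opposite direction. An analysis that
treats the experiment as merely stratified can therefore understate the
variance. Section~\ref{sec:critical} shows that this does not happen in the
critical regime when the draws are spread evenly.

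\section{Optimal sequential rerandomization}\label{sec:optimal}

Throughout this section, $T_1=\cdots=T_K=T\ge2$. With a common coefficient
$\beta_k$, perfect balance would reduce the variance from $V$ to $\sigma^2$. We
ask when the design reaches this value, and how close it comes otherwise.

\subsection{Asymptotic properties of the remaining imbalance}

\begin{theorem}\label{thm:threshold}
For all $p$, $K$ and $T\ge2$,
\begin{equation}\label{eq:vbounds}
v-1-\log v\le\frac{2K\log T}{p},\qquad
v\le C\Big\{K\min\Big(1,\frac{\log T}{p}\Big)\Big\}^{-1/2}.
\end{equation}
Along any sequence of $(p,K,T)$,
\begin{itemize}
\item[(i)] $v\to0$ if and only if $K\log T/p\to\infty$;
\item[(ii)] $v\to1$ if $K\log T/p\to0$.
\end{itemize}
\end{theorem}

By Theorem~\ref{thm:dominance}, no search can make the imbalance negligible
unless $K\log T/p\to\infty$. For $K=1$, parts (i) and (ii) are contained in Wang
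and Li (2023, Theorem~3). The new feature is that batches count linearly,
whereas draws count logarithmically.

\begin{corollary}\label{cor:ideal}
Let $\bar\beta=K^{-1}\sum_k\beta_k$. If Condition~\ref{cond:main} holds,
$N\sum_k|\beta_k-\bar\beta|^2=o(V)$ and $K\log T/p\to\infty$, then
$(nr_1r_0)^{1/2}(\hat\tau-\tau)/\sigma$ converges in distribution to $\N(0,1)$.
\end{corollary}

For example, take $T=2$ and $K=\lceil p\log n\rceil$, with a common $\beta_k$,
comparable leverages and $\limsup R^2<1$. Then the ideal precision is attained
with $p=\lfloor n^c\rfloor$ covariates for any $c<1/9$. Each unit is randomized
only twice.

\subsection{The critical regime with many covariates}\label{sec:critical}

We now let $K\log T$ be of the same order as $p$, and we allow arbitrary
$\beta_1,\ldots,\beta_K$. Let $\mu_T$ be the expected maximum of $T$ independent
standard normal variables, and put $h=4\mu_T^2/p$.

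\begin{condition}\label{cond:critical}
As $n\to\infty$, $\log T/p\to0$ and $Kh\to t\in(0,\infty)$.
\end{condition}

Let $q$ solve $q'=1-\sqrt q$ with $q(0)=0$. Explicitly, $q(s)=\rho^2$, where
$\rho\in[0,1)$ satisfies $s=-2\rho-2\log(1-\rho)$. Put
$\theta_k=h/\{2\sqrt{q(kh)}\}$, and define $\phi_K,\phi_{K-1},\ldots,\phi_1$ by
the backward recursion
\begin{equation}\label{eq:phi}
\phi_k=\beta_k-\sum_{j>k}\theta_j\phi_j .
\end{equation}
Write $|\phi|^2=\sum_k|\phi_k|^2$.

\begin{theorem}\label{thm:critical}
Under Condition~\ref{cond:critical}, the following hold for arbitrary
$\beta_1,\ldots,\beta_K$.
\begin{itemize}
\item[(i)] $v\to q(t)/t$.
\item[(ii)] $\theta_1\to0$ and $(1-\theta_1)|\phi|^2\le|\beta|^2$.
\item[(iii)] If Condition~\ref{cond:main} also holds, then
$(nr_1r_0)^{1/2}(\hat\tau-\tau)/(\sigma^2+|\phi|^2)^{1/2}$ converges in
distribution to $\N(0,1)$.
\end{itemize}
\end{theorem}

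Three points deserve comment. First, the limit is Gaussian even though part of
the imbalance remains. Second, parts (ii) and (iii) show that the asymptotic
variance is at most $V$, however the outcome--covariate relation changes between
batches. Third, \eqref{eq:phi} identifies what the design removes. It subtracts
from $\beta_k$ a discounted sum of the later coefficients, so the gain comes
from the part of the relation that persists over time.

\subsection{Guidance on the choice of $K$ and $T$}

The ratio $q(t)/t$ is about $0.49$, $0.22$ and $0.10$ at $t=1$, $4$ and $10$.
Since $\mu_2^2=1/\pi$, two draws per batch remove $90\%$ of the imbalance with
about $8p$ batches when $p$ is large. Since $\mu_{100}\approx2.51$, one hundred
draws do so with about $0.4p$ batches. By the first inequality in
\eqref{eq:vbounds} with $K=1$, one-time rerandomization needs at least
$\exp(0.7p)$ draws for the same reduction. These results favor more batches over
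more draws, provided each batch remains large. Proposition~\ref{prop:harm} warns
against saving the whole budget for the last batch.

\section{Statistical inference under sequential rerandomization}\label{sec:inf}

We return to the general design. Let $\hat Y_k(a)$ be the mean observed outcome
in arm $a$ of batch $k$. With sums over the units of that arm and batch, define
\[
\hat b_k(a)=\frac{\sum\{Y_i-\hat Y_k(a)\}z_i}{(n_k-1)r_a},\qquad
\hat s_k^2(a)=\frac{\sum\{Y_i-\hat Y_k(a)\}^2}{(n_k-1)r_a}-|\hat b_k(a)|^2 .
\]
Let $\hat\beta_k=w_k^{1/2}\{r_0\hat b_k(1)+r_1\hat b_k(0)\}$, and let
$\hat\sigma^2$ be the positive part of
$\sum_kw_k\{r_0\hat s_k^2(1)+r_1\hat s_k^2(0)\}$. The latter estimates
\[
\bar\sigma^2=\sum_k\frac{w_k}{n_k-1}\sum_{i\in I_k}\{r_0e_i(1)^2+r_1e_i(0)^2\}
=\sigma^2+r_1r_0\sum_k\frac{w_k}{n_k-1}\sum_{i\in I_k}\{e_i(1)-e_i(0)\}^2 .
\]

For $\alpha\in(0,1)$ and fixed $(\gamma,s)$, let $c_\alpha(\gamma,s)$ be the
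$1-\alpha$ quantile of $|s\varepsilon+L(\gamma)|$. We propose the interval
\begin{equation}\label{eq:CI}
\hat\tau\pm(nr_1r_0)^{-1/2}\sup_{0\le s\le\hat\sigma}c_\alpha(\hat\beta,s).
\end{equation}
The supremum avoids any assumption that the quantile increases with $s$. We also
consider the estimator
\[
\hat\tau_{\rm adj}=\hat\tau-(nr_1r_0)^{-1/2}\sum_k\hat\beta_k^\top\xi_k ,
\]
a batchwise form of the regression adjustment of Lin (2013).

\begin{condition}\label{cond:infer}
The potential outcomes are uniformly bounded, and $r_1$, $r_0$ and $\sigma^2$
are bounded away from zero.
\end{condition}

\begin{theorem}\label{thm:inf}
Under sequential rerandomization and Conditions~\ref{cond:main}
and~\ref{cond:infer},
\begin{itemize}
\item[(i)] $N|\hat\beta-\beta|^2\to0$ and $\hat\sigma^2-\bar\sigma^2\to0$ in
probability;
\item[(ii)] the interval \eqref{eq:CI} has asymptotic coverage at least
$1-\alpha$;
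\item[(iii)] if $\bar\sigma^2-\sigma^2\to0$, the interval
$\hat\tau\pm(nr_1r_0)^{-1/2}c_\alpha(\hat\beta,\hat\sigma)$ has coverage tending
to $1-\alpha$;
\item[(iv)] $(nr_1r_0)^{1/2}(\hat\tau_{\rm adj}-\tau)/\sigma$ converges in
distribution to $\N(0,1)$.
\end{itemize}
\end{theorem}

Part (iii) covers constant treatment effects. By parts (i) and (iv), the Wald
interval centered at $\hat\tau_{\rm adj}$ with standard error
$(nr_1r_0)^{-1/2}\hat\sigma$ is asymptotically conservative. Adjustment with
batch-specific coefficients thus also removes the loss of precision seen in
Proposition~\ref{prop:harm}.

\section{Discussion}\label{sec:discuss}

We have obtained the design-based distribution of the difference-in-means
estimator under sequential rerandomization, together with valid confidence
intervals. For the standardized best-choice version, we have also found the
optimal selection rule, the exact threshold for negligible imbalance, and the
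precision in the critical regime.

The results have two main limitations. Condition~\ref{cond:main} requires large
batches, and we do not expect its exponents to be sharp. It says nothing about
pairs or single arrivals. Also, we have proved that evenly spread draws cannot
harm precision only under Condition~\ref{cond:critical} or with a common
coefficient. We do not know whether this holds for all $p$, $K$, $T$ and
$\beta$.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Arbour, D., Dimmery, D., Mai, T. and Rao, A. (2022). Online balanced
experimental design. \emph{International Conference on Machine Learning}.

Atkinson, A. C. (1982). Optimum biased coin designs for sequential clinical
trials with prognostic factors. \emph{Biometrika} 69, 61--67.

Ball, K. (1993). The reverse isoperimetric problem for Gaussian measure.
\emph{Discrete and Computational Geometry} 10, 411--420.

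Bhat, N., Farias, V. F., Moallemi, C. C. and Sinha, D. (2020). Near-optimal A-B
testing. \emph{Management Science} 66, 4477--4495.

Boucheron, S., Lugosi, G. and Massart, P. (2013). \emph{Concentration
Inequalities}. Oxford University Press.

Chatterjee, S. and Meckes, E. (2008). Multivariate normal approximation using
exchangeable pairs. \emph{ALEA} 4, 257--283.

Fang, X., Shao, Q.-M. and Xu, L. (2019). Multivariate approximations in
Wasserstein distance by Stein's method and Bismut's formula. \emph{Probability
Theory and Related Fields} 174, 945--979.

Harshaw, C., S\"avje, F., Spielman, D. A. and Zhang, P. (2024). Balancing
covariates in randomized experiments with the Gram--Schmidt walk design.
\emph{Journal of the American Statistical Association} 119, 2934--2946.

Kurtz, T. G. (1970). Solutions of ordinary differential equations as limits of
pure jump Markov processes. \emph{Journal of Applied Probability} 7, 49--58.

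Li, X., Ding, P. and Rubin, D. B. (2018). Asymptotic theory of rerandomization
in treatment--control experiments. \emph{Proceedings of the National Academy of
Sciences} 115, 9157--9162.

Lin, W. (2013). Agnostic notes on regression adjustments to experimental data:
Reexamining Freedman's critique. \emph{Annals of Applied Statistics} 7,
295--318.

Ma, W., Qin, Y., Li, Y. and Hu, F. (2020). Statistical inference for
covariate-adaptive randomization procedures. \emph{Journal of the American
Statistical Association} 115, 1488--1497.

Morgan, K. L. and Rubin, D. B. (2012). Rerandomization to improve covariate
balance in experiments. \emph{Annals of Statistics} 40, 1263--1282.

Neyman, J. (1923). On the application of probability theory to agricultural
experiments. Translated in \emph{Statistical Science} 5 (1990), 465--472.

Pocock, S. J. and Simon, R. (1975). Sequential treatment assignment with
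balancing for prognostic factors in the controlled clinical trial.
\emph{Biometrics} 31, 103--115.

Russo, D. and Zou, J. (2016). Controlling bias in adaptive data analysis using
information theory. \emph{International Conference on Artificial Intelligence
and Statistics}.

Wang, X., Wang, T. and Liu, H. (2023). Rerandomization in stratified randomized
experiments. \emph{Journal of the American Statistical Association} 118,
1295--1304.

Wang, Y. and Li, X. (2022). Rerandomization with diminishing covariate imbalance
and diverging number of covariates. \emph{Annals of Statistics} 50, 3439--3465.

Wang, Y. and Li, X. (2023). Asymptotic theory of the best-choice rerandomization
using the Mahalanobis distance. arXiv:2312.02513.

Zhou, Q., Ernst, P. A., Morgan, K. L., Rubin, D. B. and Zhang, A. (2018).
Sequential rerandomization. \emph{Biometrika} 105, 745--752.

Zhu, K. and Liu, H. (2023). Pair-switching rerandomization. \emph{Biometrics}
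79, 2127--2142.
\par}

\newpage
\begin{center}\bf\LARGE Supplementary Material\end{center}
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{A\arabic{section}}
\renewcommand{\theequation}{A\arabic{equation}}

Three elementary facts are used repeatedly. First, under complete randomization
of $m$ units, any fixed vectors $u_1,\ldots,u_m$ satisfy
\begin{equation}\label{eq:srs}
\E\Big|\sum_i(Z_i-r_1)u_i\Big|^2\le\frac{m}{m-1}\,r_1r_0\sum_i|u_i|^2 .
\end{equation}
Second, a nonnegative function of the retained draw is at most its sum over all
draws. Hence, for $f\ge0$,
\begin{equation}\label{eq:union}
\E f(\text{draw kept in batch }k)\le T_k\,\E f(\text{one draw of batch }k),
\end{equation}
and this also holds conditionally on earlier batches. Third, \eqref{eq:union}
and the Minkowski and Cauchy--Schwarz inequalities give, for fixed $\gamma$,
\begin{equation}\label{eq:L2}
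\E L(\gamma)^2\le\Big(\sum_kT_k^{1/2}|\gamma_k|\Big)^2\le N|\gamma|^2 .
\end{equation}

\section{Proof for the asymptotic distribution of the estimator}

Theorem~\ref{thm:approx} rests on two lemmas. The first is a standard
application of exchangeable pairs (Chatterjee and Meckes 2008; Fang, Shao and Xu
2019). The second uses the divergence theorem as in Ball (1993). We prove both
for completeness.

\begin{lemma}\label{lem:coupling}
Let $u_1,\ldots,u_m\in\R^d$ satisfy $\sum_iu_i=0$ and $\max_i|u_i|\le\ell$.
Suppose that $W=\sum_iZ_iu_i$ has covariance $I_d$ under complete randomization.
Then $W$ can be coupled with $G\sim\N(0,I_d)$ so that $\E|W-G|\le Cd\ell\log m$.
\end{lemma}

\begin{proof}
The covariance assumption gives $m(m-1)^{-1}r_1r_0\sum_i|u_i|^2=d$. In
particular, $\ell\ge1/m$.

Swap a uniformly chosen treated unit with a uniformly chosen control unit. This
changes $W$ to a vector $W+\delta$ with the same distribution. With
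$\lambda=1/(mr_1r_0)$, we have $\E(\delta\mid Z)=-\lambda W$, and consequently
$\E\delta\delta^\top=2\lambda I_d$. Averaging over the chosen pair gives
\[
\E(\delta\delta^\top\mid Z)=\sum_i\Big(\frac{Z_i}{mr_1}+\frac{1-Z_i}{mr_0}\Big)u_iu_i^\top
+\frac{2WW^\top}{m^2r_1r_0}.
\]
Subtracting the expectation,
\[
\Gamma\equiv\frac{\E(\delta\delta^\top\mid Z)}{2\lambda}-I_d
=\frac{r_0-r_1}{2}\sum_i(Z_i-r_1)u_iu_i^\top+\frac{WW^\top-I_d}{m}.
\]
By \eqref{eq:srs}, its Frobenius norm satisfies
$\E\|\Gamma\|_F\le\ell\sqrt d+2d/m\le3d\ell$. Also,
$\E|\delta|^3\le2\ell\,\E|\delta|^2=4\lambda d\ell$.

Let $f$ be 1-Lipschitz, and put $f_s(w)=\E f\{e^{-s}w+(1-e^{-2s})^{1/2}G\}$.
Gaussian integration by parts and Bessel's inequality give
\[
\|\nabla^2f_s\|_F\le\frac{e^{-2s}}{(1-e^{-2s})^{1/2}},\qquad
|\nabla^3f_s[y,y,y]|\le\frac{\sqrt2\,e^{-3s}}{1-e^{-2s}}|y|^3 .
\]
Expand the identity $\E\{f_s(W+\delta)-f_s(W)\}=0$ to second order and divide by
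$\lambda$. Since $\partial_sf_s=\operatorname{tr}\nabla^2f_s-w^\top\nabla f_s$,
we obtain
\[
|\partial_s\E f_s(W)|\le Cd\ell\Big\{\frac{e^{-2s}}{(1-e^{-2s})^{1/2}}
+\frac{e^{-3s}}{1-e^{-2s}}\Big\}.
\]
Integration from $s_0=m^{-2}$ to infinity yields
$|\E f_{s_0}(W)-\E f(G)|\le Cd\ell\log m$. Moreover,
$\E|f_{s_0}(W)-f(W)|\le s_0\sqrt d+\sqrt{2s_0d}\le3d\ell$. The lemma follows from
Kantorovich--Rubinstein duality.
\end{proof}

\begin{lemma}\label{lem:density}
If $G\sim\N(0,I_p)$, $s\in\R^p$ and $B$ is nonsingular, then $|s+BG|$ has a
density bounded by $\sqrt p\,\|B^{-1}\|$.
\end{lemma}

\begin{proof}
The vector $BG$ is distributed as $\|B^{-1}\|^{-1}G$ plus an independent
Gaussian vector. By conditioning and scaling, we may take $B=I_p$. Let $\varphi$
be the density of $G$, and let $u(x)=(x+s)/|x+s|$, whose divergence is
nonnegative. The density of $|s+G|$ at $\rho>0$ is the integral of $\varphi$
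over the sphere $|x+s|=\rho$. By the divergence theorem, this equals
\[
\int_{|x+s|>\rho}\{x^\top u(x)-\operatorname{div}u(x)\}\varphi(x)\,dx
\le\E|G|\le\sqrt p .\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:approx}]
Let $W_{kt}=(\xi_{kt},\eta_{kt})$ correspond to draw $t$ of batch $k$. Apply
Lemma~\ref{lem:coupling} with $d=p+1$ and $\ell=H^{1/2}$, independently to every
draw. We obtain independent vectors
$\tilde W_{kt}=(G_{kt},\varepsilon_{kt})\sim\N(0,I_{p+1})$ with
$\E|W_{kt}-\tilde W_{kt}|\le\Delta\equiv CpH^{1/2}\log n$. Fix $\delta>0$, and
let $E_0$ be the event that $\sum_{k,t}|W_{kt}-\tilde W_{kt}|\le\delta$.
Markov's inequality gives $\Pr(E_0^c)\le N\Delta/\delta$.

First, we show that the Gaussian design rarely faces a close decision. Let
$\tilde D_{kt}$ be the imbalance of its draw $t$ in batch $k$, and let
$\tilde a_k$ be its threshold. Let $E_k$ be the event that every $\tilde D_{kt}$
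differs from $\tilde a_k$ by more than $2\nu_k\delta$, and that the smallest
$\tilde D_{kt}$ is more than $2\nu_k\delta$ below all the others. Given the
earlier batches, $\tilde a_k$ is fixed and the $\tilde D_{kt}$ are independent.
By Lemma~\ref{lem:density}, their densities are at most $\kappa\sqrt p/\nu_k$.
If $E_k$ fails, some $\tilde D_{kt}$ lies in an interval of length
$4\nu_k\delta$ centered at $\tilde a_k$, or in an interval of length
$2\nu_k\delta$ ending at $\min_{t'\ne t}\tilde D_{kt'}$. Hence
$\Pr(E_k^c)\le6T_k\kappa\sqrt p\,\delta$.

Second, on $E=E_0\cap\cdots\cap E_K$ the two designs keep the same draws.
Suppose they have done so before batch $k$. By \eqref{eq:imbalance} and the
definition of $\nu_k$, corresponding imbalances in batch $k$ differ by at most
$\nu_k\delta$. So do the two values of $D_{k-1}$, and hence the two thresholds.
On $E_k$, the acceptable draws and the best draw are therefore the same in both
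designs. The claim follows by induction.

Third, the choices of the Gaussian design do not depend on the
$\varepsilon_{kt}$. The retained values $\varepsilon_k^*$ are thus independent
standard normal variables, independent of the $G_k^*$, and we may take
$\sigma\varepsilon=\sum_k\sigma_k\varepsilon_k^*$. Since
$|\beta_k|^2+\sigma_k^2\le V$, on $E$ the quantity \eqref{eq:decomp} differs
from $\sigma\varepsilon+L(\beta)$ by at most $V^{1/2}\delta$. The latter variable
has a density bounded by $1/\sigma$. The Kolmogorov distance is therefore at
most
\[
N\Delta/\delta+6N\kappa\sqrt p\,\delta+\delta/(1-R^2)^{1/2}.
\]
Taking $\delta=\{\Delta/(\kappa\sqrt p)\}^{1/2}$ gives the first assertion. The
second follows from the same coupling with the terms in $\beta$ omitted.
\end{proof}

\section{Proof for the properties of the asymptotic distribution}

\begin{proof}[\bf Proof of Theorem~\ref{thm:dominance}]
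For $G\sim\N(0,I_p)$, write $\Pr(|s+G|>c)=\bar F(|s|,c)$. This is nondecreasing
in $|s|$, by the stochastic monotonicity of the noncentral chi-squared family.
Let $\Pi_k(\rho,\cdot)$ be the distribution with survival function
$\bar F(\rho,\cdot)^{T_k}$. It is stochastically nondecreasing in $\rho$, and it
is the transition kernel of the Markov chain $|S_k|$.

Let $m_k$ be the smallest norm in the collection of a search after stage $k$.
Given the past,
\[
\Pr(m_k>c\mid\text{past})=\prod_{t\le T_k}\bar F(|s_t|,c)\ge\bar F(m_{k-1},c)^{T_k}.
\]
Suppose $m_{k-1}$ is stochastically at least $|S_{k-1}|$. For bounded
nondecreasing $f$, the function $\Pi_kf$ is nondecreasing, so
$\E f(m_k)\ge\E\,\Pi_kf(m_{k-1})\ge\E\,\Pi_kf(|S_{k-1}|)=\E f(|S_k|)$. Induction
on $k$ completes the proof, as the output has norm at least $m_K$.
\end{proof}

Comparing with the search that always keeps the first draw, we obtain
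\begin{equation}\label{eq:trivial}
\E|S_k|^2\le kp .
\end{equation}
Comparing with a search that ignores some draws shows that $v$ is nonincreasing
in each $T_k$.

\begin{proof}[\bf Proof of Corollary~\ref{cor:common}]
In all three designs the final imbalance $S$ is rotationally invariant. Hence
$\beta_1^\top S$ is distributed as $|\beta_1||S|U$, where $U$ is a coordinate of
an independent uniform unit vector. As $\E U^2=1/p$, we get
$\E L(\beta)^2=K|\beta_1|^2v=VR^2v$. The probability
$\Pr(|\sigma\varepsilon+y|\le c)$ is nonincreasing in $|y|$, so the comparison
follows from Theorem~\ref{thm:dominance}.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:harm}]
Here $S_{K-1}\sim\N\{0,(K-1)I_p\}$. As $T_K\to\infty$,
$|S_K|=\min_t|S_{K-1}+G_{Kt}|$ decreases to zero almost surely, and in $L^2$ by
dominated convergence. Since $L(\beta)=(K-1)u^\top S_K-Ku^\top S_{K-1}$, its
variance tends to $K^2(K-1)|u|^2$. Finally, $|\beta|^2=K(K-1)|u|^2$.
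\end{proof}

\section{Proof for the optimal sequential rerandomization}

\subsection{A recursion for the imbalance}

Assume $2\le T\le e^p$, and write $\mu=\mu_T$. Recall that $\mu^2$ lies between
two absolute multiples of $\log T$. In particular, $h$ lies between two absolute
multiples of $\log T/p$, and $h\le C$.

Let $u_k=S_{k-1}/|S_{k-1}|$ for $k\ge2$, and let $u_1$ be an independent uniform
unit vector. Let $\F_{k-1}$ contain $u_1$ and all variables of the first $k-1$
batches. Define
\[
Q_k=\frac hp|S_k|^2,\qquad
M_k=\max_t(-u_k^\top G_{kt}),\qquad
X_k=\max_t\Big|\frac{|G_{kt}|^2}p-1\Big| .
\]
Both $M_k$ and $X_k$ are independent of $\F_{k-1}$. Standard Gaussian maximal
inequalities (Boucheron, Lugosi and Massart 2013, Chapters 2 and 5) give
\begin{equation}\label{eq:maximal}
\E M_k=\mu,\qquad\operatorname{Var}(M_k)\le1,\qquad
\E\max_t(u_k^\top G_{kt})^2\le C\mu^2,\qquad\E X_k^2\le Ch .
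\end{equation}
Now $|S_k|^2-|S_{k-1}|^2=\min_t\{2|S_{k-1}|\,u_k^\top G_{kt}+|G_{kt}|^2\}$ and
$|S_{k-1}|=p\sqrt{Q_{k-1}}/(2\mu)$. Therefore
\begin{equation}\label{eq:rec}
Q_k-Q_{k-1}=h\big(1-\sqrt{Q_{k-1}}\,M_k/\mu+X_k'\big),\qquad|X_k'|\le X_k .
\end{equation}
Also $v=\E Q_K/(Kh)$, and $\E Q_k\le kh$ by \eqref{eq:trivial}.

\subsection{Proof of Theorem~\ref{thm:threshold} and Corollary~\ref{cor:ideal}}

\begin{proof}[\bf Proof of Theorem~\ref{thm:threshold}]
The first inequality follows from the usual information bound for selection
(see Russo and Zou 2016). By \eqref{eq:union}, the density of
$(G_1^*,\ldots,G_K^*)$ is at most $T^K$ times the standard Gaussian density.
Hence the Kullback--Leibler divergence of $S_K/\sqrt K$ from $\N(0,I_p)$ is at
most $K\log T$. Among distributions with second moment $pv$, this divergence is
minimized by $\N(0,vI_p)$, where it equals $p(v-1-\log v)/2$. This proves the
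first inequality, and with it part (ii) and the necessity in part (i).

For the second inequality, monotonicity in $T$ lets us replace $T$ by
$\min(T,\lfloor e^p\rfloor)$, whose logarithm is at least $\min(\log T,p/2)$. By
\eqref{eq:maximal}, \eqref{eq:rec} and $h\le C$,
\[
\E(Q_k^2\mid\F_{k-1})\le Q_{k-1}^2+2hQ_{k-1}\big(C-\sqrt{Q_{k-1}}\big)
+Ch^2(1+Q_{k-1})\le Q_{k-1}^2+Ch .
\]
The last step holds because $C+Cy-2y^{3/2}$ is bounded above on $y\ge0$. Thus
$\E Q_K\le C\sqrt{Kh}$, that is, $v\le C/\sqrt{Kh}$.

It remains to prove sufficiency in part (i). Suppose $K\log T/p\to\infty$. By
passing to subsequences, we may assume that either $K\to\infty$ or $K$ is
bounded. In the first case, the second inequality gives $v\to0$. In the second
case, $\log T/p\to\infty$. Comparison with one-time rerandomization in
Theorem~\ref{thm:dominance} bounds $v$ by $p^{-1}$ times the expected minimum of
$T$ independent $\chi^2_p$ variables. By Wang and Li (2023, Theorem~3(i)), this
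quantity tends to zero whenever $\log T/p\to\infty$.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:ideal}]
Write $L(\beta)=\bar\beta^\top S_K+\sum_k(\beta_k-\bar\beta)^\top G_k^*$. The
first term has second moment $K|\bar\beta|^2v\le Vv$. By \eqref{eq:L2}, the
second has second moment $o(V)$. Since $V=O(\sigma^2)$, the result follows from
Theorems~\ref{thm:approx} and~\ref{thm:threshold}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:critical}}

In this subsection Condition~\ref{cond:critical} holds, so that $h\to0$ and
$p\to\infty$. We take $n$ large and allow constants to depend on $t$. Let
$q_k=q(kh)$. The function $q$ is increasing and concave, with $0\le q'\le1$.
Hence $kh\le Cq_k$ for $k\le K$, the $\theta_k$ are decreasing, and
$\theta_1\le C\sqrt h$.

We need three lemmas. The first is a fluid limit in the manner of Kurtz (1970).

\begin{lemma}\label{lem:fluid}
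$\max_{k\le K}\E(Q_k-q_k)^2\le Ch$.
\end{lemma}

\begin{proof}
Since $|\sqrt{q(s)}-\sqrt{q(s')}|\le|s-s'|^{1/2}$, we have
$q_k-q_{k-1}=h(1-\sqrt{q_{k-1}}+\delta_k)$ with $|\delta_k|\le\sqrt h$. Let
$F_k=Q_k-q_k$. By \eqref{eq:rec},
\[
F_k-F_{k-1}=h\Big\{-\big(\sqrt{Q_{k-1}}-\sqrt{q_{k-1}}\big)
-\sqrt{Q_{k-1}}\,(M_k/\mu-1)+X_k'-\delta_k\Big\}.
\]
The first term in braces has the sign opposite to $F_{k-1}$, and the second has
conditional mean zero. By \eqref{eq:maximal} and $\E Q_{k-1}\le C$, we have
$\E(F_k-F_{k-1})^2\le Ch^2$ and $\E(X_k'-\delta_k)^2\le Ch$. Therefore
\[
\E F_k^2\le\E F_{k-1}^2+2h\,\E|F_{k-1}(X_k'-\delta_k)|+Ch^2
\le(1+h)\E F_{k-1}^2+Ch^2 .
\]
Since $F_0=0$ and $Kh\le C$, iteration proves the lemma.
\end{proof}

\begin{lemma}\label{lem:noharm}
The solution of \eqref{eq:phi} satisfies
$\sum_k(1-\theta_k)|\phi_k|^2\le|\beta|^2$.
\end{lemma}

\begin{proof}
Let $\psi_k=\sum_{j>k}\theta_j\phi_j$. Then $\beta_k=\phi_k+\psi_k$,
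$\psi_{k-1}=\psi_k+\theta_k\phi_k$ and $\psi_K=0$. Expanding both squares gives
\[
|\beta_k|^2-(1-\theta_k)|\phi_k|^2
=|\psi_k|^2+\theta_k^{-1}\big(|\psi_{k-1}|^2-|\psi_k|^2\big).
\]
Summed over $k$, the last term becomes
$\theta_1^{-1}|\psi_0|^2+\sum_{k<K}(\theta_{k+1}^{-1}-\theta_k^{-1})|\psi_k|^2$.
This is nonnegative because the $\theta_k$ are decreasing.
\end{proof}

\begin{lemma}\label{lem:linear}
On an enlarged probability space there are independent vectors
$g_k\sim\N(0,I_p)$, also independent of $\varepsilon$, such that for every
$\beta$,
\[
\E\Big\{L(\beta)-\sum_k\phi_k^\top g_k\Big\}^2\le C\sqrt h\,|\phi|^2 .
\]
\end{lemma}

\begin{proof}
Write $G_k^*=-\rho_ku_k+\ell_k\omega_k$, where $\ell_k\ge0$ and $\omega_k$ is a
unit vector orthogonal to $u_k$. The choice in batch $k$ depends on the draws
only through their components along $u_k$ and the lengths of their orthogonal
parts. Given $\F_{k-1}$, the vector $\omega_k$ is therefore uniform on the unit
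sphere of $u_k^\perp$ and independent of $(\rho_k,\ell_k,M_k)$.

Take fresh independent variables $\gamma_k\sim\N(0,1)$ and
$\chi_k\sim\chi_{p-1}$, and include them in $\F_k$. Define
\begin{align*}
g_k&=\gamma_ku_k+\chi_k\omega_k,\\
\zeta_k&=(\mu-M_k-\gamma_k)u_k+(\ell_k-\chi_k)\omega_k,\\
d_k&=(\theta_k|S_{k-1}|-\mu+M_k-\rho_k)u_k .
\end{align*}
Given $\F_{k-1}$, the vector $g_k$ is standard Gaussian and $\zeta_k$ has mean
zero. Moreover, $G_k^*+\theta_kS_{k-1}=g_k+\zeta_k+d_k$. By \eqref{eq:phi},
\begin{equation}\label{eq:adjoint}
\sum_k\phi_k^\top(g_k+\zeta_k+d_k)
=\sum_k\Big(\phi_k+\sum_{j>k}\theta_j\phi_j\Big)^\top G_k^*=L(\beta).
\end{equation}
The vectors $\zeta_k$ and $d_k$ have rotationally invariant distributions. Thus
$\E(\phi_k^\top\zeta_k)^2=|\phi_k|^2\E|\zeta_k|^2/p$, and likewise for $d_k$.

First consider $\zeta_k$. The variable $\ell_k$ is one of $T$ variables with the
$\chi_{p-1}$ distribution, each sub-Gaussian about its mean with unit variance
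proxy. Hence $\E(\ell_k-\chi_k)^2\le C\log T$, and $\E|\zeta_k|^2/p\le Ch$. Since
the $\zeta_k$ are martingale differences,
\begin{equation}\label{eq:zeta}
\E\Big(\sum_k\phi_k^\top\zeta_k\Big)^2\le Ch|\phi|^2 .
\end{equation}

Next consider $d_k$. We have $\theta_k|S_{k-1}|=\mu(Q_{k-1}/q_k)^{1/2}$.
Lemma~\ref{lem:fluid} and $|q_k-q_{k-1}|\le h$ give $\E(Q_{k-1}-q_k)^2\le Ch$.
Use $|\sqrt y-1|\le|y-1|$, together with $\E Q_{k-1}\le kh\le Cq_k$, to obtain
\begin{equation}\label{eq:d1}
\E(\theta_k|S_{k-1}|-\mu)^2\le C\mu^2\min\{1,1/(k^2h)\}.
\end{equation}
Comparing the retained draw with the draw that attains $M_k$ shows that
\[
0\le M_k-\rho_k\le pX_k/|S_{k-1}|=2\mu X_k/\sqrt{Q_{k-1}},
\]
where the bound is read as infinite for $k=1$. Also
$M_k-\rho_k\le2\max_t|u_k^\top G_{kt}|$. By \eqref{eq:maximal},
\[
\E\{(M_k-\rho_k)^2\mid\F_{k-1}\}\le C\mu^2\min(1,h/Q_{k-1}).
\]
Chebyshev's inequality and $kh\le C$ give
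\[
\E\min(1,h/Q_{k-1})\le\Pr(Q_{k-1}<q_k/2)+2h/q_k\le C/(k^2h).
\]
Thus $\E(M_k-\rho_k)^2$ obeys the same bound as in \eqref{eq:d1}. As
$\mu^2/p=h/4$,
\[
p^{-1}\sum_k\E|d_k|^2\le Ch\sum_{k\ge1}\min\{1,1/(k^2h)\}\le C\sqrt h .
\]
By the Minkowski and Cauchy--Schwarz inequalities,
$\E(\sum_k\phi_k^\top d_k)^2\le C\sqrt h\,|\phi|^2$. Combining this with
\eqref{eq:adjoint} and \eqref{eq:zeta} proves the lemma.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:critical}]
Part (i) follows from Lemma~\ref{lem:fluid} and $v=\E Q_K/(Kh)$. Part (ii)
follows from Lemma~\ref{lem:noharm} and $\theta_k\le\theta_1\le C\sqrt h$. By
Lemma~\ref{lem:linear}, $\sigma\varepsilon+L(\beta)$ differs from a
$\N(0,\sigma^2+|\phi|^2)$ variable by a term with second moment $o(|\phi|^2)$.
Part (iii) then follows from Theorem~\ref{thm:approx}.
\end{proof}

\section{Proof for the large-sample inference}

In this section, constants may depend on the bounds in
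Condition~\ref{cond:infer}. Since $\sum_{i\in I_k}|z_i|^2=(n_k-1)p$, we have
$H\ge p/n$. Condition~\ref{cond:main} therefore implies $pN=o(\sqrt n)$.

\begin{proof}[\bf Proof of Theorem~\ref{thm:inf}(i)]
Let $J_i$ indicate that unit $i$ is in arm $a$, and let
$y_i=Y_i(a)-\bar Y_k(a)$. Then
\[
(n_k-1)r_a\{\hat b_k(a)-b_k(a)\}
=\sum_{i\in I_k}(J_i-r_a)y_iz_i
-\{\hat Y_k(a)-\bar Y_k(a)\}\sum_{i\in I_k}(J_i-r_a)z_i .
\]
The outcomes are bounded, so \eqref{eq:srs} and \eqref{eq:union} give
$\E|\hat b_k(a)-b_k(a)|^2\le CT_kp/n_k$. Consequently,
\begin{equation}\label{eq:betahat}
\E|\hat\beta-\beta|^2\le CpN/n ,
\end{equation}
which proves the first claim.

By the same two inequalities, the first term of $\hat s_k^2(a)$ estimates
$(n_k-1)^{-1}\sum_iy_i^2$ with mean squared error at most $CT_k/n_k$. We also
have $\sum_ie_i(a)^2=\sum_iy_i^2-(n_k-1)|b_k(a)|^2$ and $|b_k(a)|\le C$. Hence
\[
\E|\hat\sigma^2-\bar\sigma^2|
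\le C\sum_kw_k\big\{(T_kp/n_k)^{1/2}+T_kp/n_k\big\}
\le C\big\{(pN/n)^{1/2}+pN/n\big\}\to0 .\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:inf}(ii) and (iii)]
Let $\Psi_{\gamma,s}$ be the distribution function of
$|s\varepsilon+L(\gamma)|$, and let $\Psi=\Psi_{\beta,\sigma}$. The function
$\Psi$ is Lipschitz with constant at most $1/\sigma\le C$. By \eqref{eq:L2}, the
variables $s\varepsilon+L(\gamma)$ and $\sigma\varepsilon+L(\beta)$ are at $L^2$
distance at most $\omega=\{(s-\sigma)^2+N|\gamma-\beta|^2\}^{1/2}$. Chebyshev's
inequality at level $\omega^{2/3}$ gives
$\sup_c|\Psi_{\gamma,s}(c)-\Psi(c)|\le C\omega^{2/3}$. As $\Psi$ is continuous,
\begin{equation}\label{eq:quantile}
|\Psi\{c_\alpha(\gamma,s)\}-(1-\alpha)|\le C\omega^{2/3}.
\end{equation}

Let $s^*=\min(\sigma,\hat\sigma)$. By part (i) and $\bar\sigma\ge\sigma$, we have
$s^*-\sigma\to0$ in probability. Thus \eqref{eq:quantile} gives
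$\Psi\{c_\alpha(\hat\beta,s^*)\}\to1-\alpha$ in probability. The supremum in
\eqref{eq:CI} is at least $c_\alpha(\hat\beta,s^*)$. For any small $\delta>0$, it
therefore exceeds the nonrandom number $\Psi^{-1}(1-\alpha-\delta)$ with
probability tending to one. By Theorem~\ref{thm:approx}, the coverage is at
least $1-\alpha-\delta-o(1)$. This proves (ii).

In (iii), $\hat\sigma-\sigma\to0$ in probability. By \eqref{eq:quantile},
$c_\alpha(\hat\beta,\hat\sigma)$ lies between $\Psi^{-1}(1-\alpha-\delta)$ and
$\Psi^{-1}(1-\alpha+\delta)$ with probability tending to one.
Theorem~\ref{thm:approx} now bounds the coverage from both sides.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:inf}(iv)]
By \eqref{eq:decomp},
\[
(nr_1r_0)^{1/2}(\hat\tau_{\rm adj}-\tau)
=\sum_k\sigma_k\eta_k-\sum_k(\hat\beta_k-\beta_k)^\top\xi_k .
\]
Inequality \eqref{eq:union} gives $\E\sum_k|\xi_k|^2\le pN$. By
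\eqref{eq:betahat} and the Cauchy--Schwarz inequality, the last sum has expected
absolute value at most $CpN/\sqrt n$, which tends to zero. The second assertion
of Theorem~\ref{thm:approx} completes the proof.
\end{proof}

\end{document}
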